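\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\BL{\mathrm{BL}}
\newcommand\ABL{\mathrm{ABL}}
\newcommand\ABLg{\mathrm{ABL}_{\mathrm{g}}}
\newcommand\ABLs{\mathrm{ABL}_{\mathrm{s}}}
\newcommand\h{\operatorname{h}}
\newcommand\tr{\operatorname{tr}}
\newcommand\rank{\operatorname{rank}}

\begin{document}

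\title{Adjoint Brascamp--Lieb inequalities by gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Tao related the constants in the adjoint Brascamp--Lieb
inequalities to those in the forward inequalities, by appeal to theorems of
Lieb and Christ. We give a short proof that assumes neither theorem and
recovers both. In the continuous case we add gaussian noise at a rate equal to
the inverse Fisher information matrix. This produces one gaussian that serves
for all Brascamp--Lieb data at once. In the discrete case we solve a single
maximization problem on a finite simplex. We also supply a necessary hypothesis
that is missing from the original discrete statement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Brascamp--Lieb inequality \cite{BL1976} bounds the integral of a product of
functions, each depending on a linear image of the variable, in terms of the
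integrals of the separate functions. The inequalities of H\"older,
Loomis--Whitney and Young are of this type, and the general theory is developed
in \cite{BCCT2008}. Bennett and Tao \cite{BT} attached to each such inequality
a family of adjoint inequalities, and compared the best constants. Our purpose
is to prove their result briefly and from first principles.

It is convenient to set up the continuous and discrete theories together.

\begin{definition}[Brascamp--Lieb constants]
A \emph{datum} consists of maps $B_i\colon G\to G_i$ and exponents $c_i>0$,
for $1\le i\le k$, of one of two kinds. In the \emph{continuous} case
$G=\R^d$ and $G_i=\R^{d_i}$ carry Lebesgue measure, and the $B_i$ are linear
surjections. In the \emph{discrete} case $G$ and $G_i$ are abelian groups with
counting measure, and the $B_i$ are homomorphisms with finite common kernel.
We write $\BL\in(0,\infty]$ for the least constant such that
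\begin{equation}\label{bl}
 \int_G\prod_{i=1}^k f_i^{c_i}\circ B_i
 \le \BL\prod_{i=1}^k\Bigl(\int_{G_i}f_i\Bigr)^{c_i}
\end{equation}
for all integrable $f_i\ge0$.
\end{definition}

Lieb \cite{lieb} proved that in the continuous case $\BL$ can be computed by
testing on gaussians. Christ \cite[Theorem 1.2]{christ} proved that in the
discrete case it can be computed by testing on finite subgroups, provided that
the \emph{rank condition}
\begin{equation}\label{rank}
 \rank V\le\sum_{i=1}^k c_i\rank(B_iV)
 \quad\text{for all finitely generated subgroups $V$ of $G$}
\end{equation}
is satisfied.

\subsection{Adjoint Brascamp--Lieb inequalities}

The \emph{pushforward} $B_*f$ of a function $f\ge0$ by one of the maps above
is characterized by the identity $\int (B_*f)F=\int f\,(F\circ B)$ for
measurable $F\ge0$. Thus if a random variable $X$ has density $f$, then $BX$
has density $B_*f$.

\begin{definition}[Adjoint Brascamp--Lieb constants]\label{adj-def}
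Fix a datum, an exponent $0<p\le1$, and weights $\theta_1,\dots,\theta_k>0$
with sum $1$. Let $p_i\in(0,1]$ be determined by
\begin{equation}\label{pi}
 \theta_i\Bigl(\frac1{p_i}-1\Bigr)=c_i\Bigl(\frac1p-1\Bigr).
\end{equation}
We write $\ABL$ for the least constant such that
\begin{equation}\label{abl}
 \|f\|_p\le\ABL\prod_{i=1}^k\|(B_i)_*f\|_{p_i}^{\theta_i}
\end{equation}
for all measurable $f\ge0$ on $G$. Allowing only gaussians $f$ (in the
continuous case) or only indicator functions of finite subgroups (in the
discrete case) gives the constants $\ABLg$ and $\ABLs$ respectively.
\end{definition}

The two results to be proved correspond to Theorems 1.11 and 1.15 of
\cite{BT}. In both of them $\infty^0$ is read as $1$.

\begin{theorem}[Main theorem, continuous case]\label{main-cts}
For every continuous datum, and all $p,\theta_i,p_i$ as in Definition
\ref{adj-def},
\[
 \kappa\,\BL^{\frac1p-1}=\ABLg\le\ABL\le\BL^{\frac1p-1},
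 \qquad\text{where}\quad
 \kappa\coloneqq p^{-\frac d{2p}}\prod_{i=1}^k p_i^{\frac{\theta_id_i}{2p_i}}.
\]
\end{theorem}

\begin{theorem}[Main theorem, discrete case]\label{main-disc}
For every discrete datum, and all $p,\theta_i,p_i$ as in Definition
\ref{adj-def},
\[
 \ABL=\BL^{\frac1p-1}.
\]
If \eqref{rank} holds then also $\ABLs=\ABL$. If \eqref{rank} fails then
$\BL=\infty$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{BT} the identity $\ABLs=\ABL$ is asserted for
all discrete data, and in that generality it is false. Take $k=1$,
$G=G_1=\Z$, $B_1$ the identity, and $c_1=p=\frac12$, so that \eqref{abl} reads
$\|f\|_{1/2}\le\ABL\,\|f\|_{2/3}$. Long intervals give $\ABL=\infty$, while
$\ABLs=1$ because $\{0\}$ is the only finite subgroup. Theorem \ref{main-disc}
settles every case: for $p<1$ the identity holds if and only if either
\eqref{rank} holds or $\ABLs=\infty$. In particular it holds whenever $\BL$ is
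finite.
\end{remark}

\subsection{A gaussian comparison}

The bound $\ABL\le\BL^{1/p-1}$ is one application of H\"older's inequality,
and we keep the proof from \cite{BT}. The depth of the theorems lies in the
remaining assertions. Indeed, once the gaussian norms are evaluated, the
formula for $\ABLg$ is a dual form of Lieb's theorem, so any complete proof
must contain a proof of that theorem. In \cite{BT} the theorems of Lieb and
Christ are quoted, and the former is dualized by means of a determinant
identity. We replace Lieb's theorem and the determinant identity by a single
statement in which the datum does not appear.

For a random variable $X$ with density $\rho$, write
$\h(X)\coloneqq-\int\rho\log\rho$ for its entropy. Call $X$ \emph{tame} if
$\rho$ is bounded and compactly supported; in the discrete case this means that
$X$ takes finitely many values. The image of a tame variable under a linear
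surjection or a homomorphism of discrete groups is tame, and tame variables
have finite entropy.

\begin{theorem}[Gaussian comparison]\label{comparison}
For every tame random vector $X$ in $\R^d$ there is a non-degenerate centred
gaussian vector $Z$ such that $\h(Z)=\h(X)$ and
\[
 \h(BZ)\le\h(BX)\quad\text{for every linear surjection }B\colon\R^d\to\R^n.
\]
\end{theorem}

To prove this we add gaussian noise to $X$ at a rate equal to the inverse of
the current Fisher information matrix. The entropy then grows at rate exactly
$d/2$, and that of every $n$-dimensional image grows at rate at most $n/2$.
After rescaling, only the noise survives in the limit.

\begin{remark}[Earlier proofs]
Lieb's proof \cite{lieb}, and its entropic counterpart in \cite{LCCV},
regularize the problem, construct a maximizer, and identify it by a doubling
argument. The transport arguments of Barthe \cite{barthe} and
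Courtade\footnote{Lemma 1 in the arXiv version of \cite{courtade} uses the
identity $\det(Q^*SQ)^2=\det(Q^*S^2Q)$, for $S$ positive definite and $Q$ with
orthonormal columns. In general only $\le$ holds, so that argument appears to
need a repair.} \cite{courtade} rest on Brenier's theorem and on regularity
for the Monge--Amp\`ere equation. The heat flow proofs
\cite{CLL2004,BCCT2008,CCE2009} and Lehec's stochastic proof \cite{lehec}
take the covariance of the noise from a gaussian extremizer. As there need not
be one, general data are reached by factoring through critical subspaces or by
regularizing. Bez, Gauvan and Tsuji \cite{BGT} gave another proof of
$\ABL\ge\kappa\,\BL^{1/p-1}$ for finite $\BL$, which combines the scaling
algorithm of \cite{GGOW}, the geometric Brascamp--Lieb inequality, and the
continuity of $\BL$ in the datum \cite{BBCF}. Christ's proof \cite{christ}
uses factorization, induction on the order of the group, and interpolation from
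the extreme points of a polytope of exponents. It also quotes the torsion-free
case \cite{CDKSY}, which builds on \cite{BCCT2010}.

None of these tools is needed below. In the continuous case we use no
extremizer, and do not have to distinguish between finite and infinite $\BL$ or
to impose a scaling condition. In the discrete case there is no induction or
interpolation.
\end{remark}

\begin{remark}[Sources of the ideas]
The passage to entropy is due to Carlen and Cordero-Erausquin \cite{CCE2009},
who also combined it with de Bruijn's identity and Fisher information
inequalities. Letting the noise be steered by the current distribution goes
back to the proof of the entropy power inequality by Stam \cite{stam} and
Blachman \cite{blachman}, and a matrix normalization similar to ours occurs in
Eldan's stochastic localization \cite{eldan}. For independent coordinates,
Theorem \ref{comparison} is contained in the Zamir--Feder inequality
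\cite{ZF}. Aras and Courtade \cite{AC} deduced very general gaussian
comparisons from the forward--reverse Brascamp--Lieb inequality, with the
gaussian depending on the datum. To our knowledge the use of the flow
\eqref{flow} for this purpose is new.

In the discrete case, the doubling step is the entropy form of Ball's
convolution inequality (see \cite{BCCT2008}), and Lau and Nair \cite{LN} have
used a doubling argument to prove extremality of Haar distributions on finite
abelian groups. Taking second variations of entropy is also a familiar device;
compare \cite{AG}. Here it disposes of the torsion-free part of the problem.
\end{remark}

Section \ref{sec:upper} contains two upper bounds that are common to both
settings. Theorem \ref{comparison} is proved in Section \ref{sec:flow}, and
Theorems \ref{main-cts} and \ref{main-disc} in Sections \ref{sec:cts} and
\ref{sec:disc}. Section \ref{sec:questions} records two questions. When $p=1$
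all the adjoint constants and $\kappa$ equal $1$, since pushforward preserves
integrals. We therefore assume from now on that $p<1$.

\section{Upper bounds from H\"older's inequality and from entropy}
\label{sec:upper}

The lemmas of this section come from \cite{BT} and \cite{CCE2009}
respectively. We include their proofs, which apply to data of either kind.

\begin{lemma}\label{holder}
One has $\ABL\le\BL^{\frac1p-1}$.
\end{lemma}

\begin{proof}
Put $f_i\coloneqq(B_i)_*f$ and $N_i\coloneqq\int f_i^{p_i}$. We may suppose
that $\BL$ and the $N_i$ are finite and positive. Then $0<f_i\circ B_i<\infty$
almost everywhere on $\{f>0\}$. By \eqref{pi} we have
$(1-p)c_ip_i=p\theta_i(1-p_i)$, so almost everywhere on this set
\[
 f^p=\Bigl(\prod_i f_i^{p_ic_i}\circ B_i\Bigr)^{1-p}\,
 \prod_i\bigl(f\cdot f_i^{p_i-1}\circ B_i\bigr)^{p\theta_i}.
\]
The first bracket has integral at most $\BL\prod_iN_i^{c_i}$ by \eqref{bl},
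and $f\cdot f_i^{p_i-1}\circ B_i$ has integral $N_i$ by the definition of
pushforward. H\"older's inequality gives
\[
 \int f^p\le\BL^{1-p}\prod_iN_i^{(1-p)c_i+p\theta_i}
 =\BL^{1-p}\prod_iN_i^{p\theta_i/p_i},
\]
and we take $p^{\mathrm{th}}$ roots.
\end{proof}

Suppose that $X$ has density $\rho$ and finite entropy, and that $F\ge0$ is
such that $\log F(X)$ is integrable. Jensen's inequality, applied to
$(F/\rho)(X)$, gives the Gibbs inequality
\begin{equation}\label{gibbs}
 \h(X)+\E\log F(X)\le\log\int F,
\end{equation}
with equality if $\rho$ is proportional to $F$. Define
\[
 \Phi(X)\coloneqq\h(X)-\sum_{i=1}^kc_i\h(B_iX).
\]

\begin{lemma}\label{duality}
One has $\log\BL\le\sup\Phi(X)$, the supremum being over tame $X$ in $G$.
\end{lemma}

\begin{proof}
Normalize $\int f_i=1$ in \eqref{bl}, and put
$F\coloneqq\prod_if_i^{c_i}\circ B_i$. Let $E$ be a relatively compact set of
positive measure on which every $f_i\circ B_i$ is bounded above and bounded
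away from zero. The random variable $X$ with density proportional to $F1_E$ is
tame. Using the equality case of \eqref{gibbs} for $X$, and then \eqref{gibbs}
for each $B_iX$, we get
\[
 \log\int_EF=\h(X)+\sum_ic_i\,\E\log f_i(B_iX)\le\Phi(X).
\]
If $\int F\ne0$, then $\int F$ is the supremum of $\int_EF$ over such sets
$E$, and the lemma follows.
\end{proof}

\section{Comparing entropies with gaussians}\label{sec:flow}

Throughout this section $X$ is a tame random vector in $\R^d$. For a positive
definite matrix $\Sigma$, let $Z_\Sigma$ be a centred gaussian vector with
covariance $\Sigma$, independent of $X$, and let $\gamma_\Sigma$ be its
density. Thus $\h(Z_\Sigma)=\frac12\log\det(2\pi e\Sigma)$, and $BZ_\Sigma$ has
covariance $B\Sigma B^*$. Symmetric matrices are ordered as quadratic forms.
The \emph{Fisher information matrix} $J(Y)$ of a random vector $Y$ with smooth
positive density $\rho$ is the symmetric matrix given by
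\[
 \langle J(Y)v,v\rangle\coloneqq\int\frac{(\partial_v\rho)^2}{\rho}.
\]
We need de Bruijn's identity and two instances of the Cauchy--Schwarz
inequality. All three are classical; see \cite{stam,blachman,zamir}.

\begin{lemma}\label{fisher}
Let $Y=X+Z_\Sigma$.
\begin{itemize}
\item[(i)] Both $\h(Y)$ and $J(Y)$ are smooth in $\Sigma$, and the derivative
of $\h(Y)$ in the direction of a symmetric matrix $K$ is $\frac12\tr(KJ(Y))$.
\item[(ii)] One has $0<J(Y)\le\Sigma^{-1}$.
\item[(iii)] One has $B^*J(BY)B\le J(Y)$ for every linear surjection $B$.
\end{itemize}
\end{lemma}

\begin{proof}
The density of $Y$ is $\rho(y)=\E\gamma_\Sigma(y-X)$. Since $X$ is bounded,
$\rho$ lies between two gaussians, and each derivative of $\rho$ in
$(y,\Sigma)$ is bounded by $\rho$ times a polynomial in $|y|$, locally
uniformly in $\Sigma$. This gives the smoothness, and justifies the
differentiations and integrations by parts below.

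The derivative of $\gamma_\Sigma$ in the direction $K$ is
$\frac12\tr(K\nabla^2\gamma_\Sigma)$. The derivative of $\h(Y)$ is therefore
\[
 -\frac12\int\tr(K\nabla^2\rho)(1+\log\rho)
 =\frac12\int\frac{\langle K\nabla\rho,\nabla\rho\rangle}{\rho}
 =\frac12\tr(KJ(Y)),
\]
which is (i). We have $J(Y)>0$ because a probability density cannot be constant
in any direction. Finally, $\partial_v\rho(y)=\E\,\partial_v\gamma_\Sigma(y-X)$
and $\partial_{Bv}B_*\rho=B_*\partial_v\rho$, so Cauchy--Schwarz gives
\[
 \frac{(\partial_v\rho)^2}{\rho}(y)
 \le\E\,\frac{(\partial_v\gamma_\Sigma)^2}{\gamma_\Sigma}(y-X),
 \qquad
 \frac{(\partial_{Bv}B_*\rho)^2}{B_*\rho}
 \le B_*\Bigl(\frac{(\partial_v\rho)^2}{\rho}\Bigr).
\]
Integrating these bounds, and noting that $J(Z_\Sigma)=\Sigma^{-1}$, we obtain
(ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Fix $0<\eps\le1$. By Lemma \ref{fisher}(i) and (ii), the ordinary differential
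equation
\begin{equation}\label{flow}
 \frac{d}{dt}\Sigma_t=J(Y_t)^{-1},\qquad
 Y_t\coloneqq X+Z_{\Sigma_t},\qquad \Sigma_0=\eps I,
\end{equation}
has a positive definite solution on a maximal interval $[0,T)$.

Let $B\colon\R^d\to\R^n$ be a linear surjection, and abbreviate $J=J(Y_t)$.
Lemma \ref{fisher}(i), applied to $BX$ with noise covariance $B\Sigma_tB^*$,
shows that
\[
 \frac d{dt}\h(BY_t)=\frac12\tr\bigl(BJ^{-1}B^*J(BY_t)\bigr)
 =\frac12\tr\bigl(J^{-1/2}B^*J(BY_t)BJ^{-1/2}\bigr).
\]
The last matrix has rank at most $n$, and lies between $0$ and $I$ by Lemma
\ref{fisher}(iii). When $B=I$ it is the identity. Hence
\begin{equation}\label{rates}
 \h(BY_t)\le\h(BY_0)+\frac{nt}2,\qquad \h(Y_t)=\h(Y_0)+\frac{dt}2.
\end{equation}

Put $A_t\coloneqq e^{-t}\Sigma_t$. By Lemma \ref{fisher}(ii) we have
$J^{-1}\ge\Sigma_t$, so $A_t$ is non-decreasing. Adding an independent variable
does not decrease entropy, so \eqref{rates} gives
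\begin{equation}\label{above}
 \h(BZ_{A_t})=\h(BZ_{\Sigma_t})-\frac{nt}2
 \le\h(BY_t)-\frac{nt}2\le\h(BY_0).
\end{equation}
Taking $B$ to be a coordinate functional bounds the diagonal entries of $A_t$.
Thus $\eps I\le A_t\le CI$ with $C$ independent of $t$. It follows that
$T=\infty$, and that $A_t$ increases to a limit $A^{(\eps)}$. In the other
direction, \eqref{gibbs} with $F=\gamma_{\Sigma_t}$ gives
$\h(Y_t)\le\h(Z_{\Sigma_t})+\frac12\E\langle\Sigma_t^{-1}X,X\rangle$, and so
\begin{equation}\label{below}
 \h(X)\le\h(Y_0)=\h(Y_t)-\frac{dt}2
 \le\h(Z_{A_t})+\frac{e^{-t}}{2\eps}\,\E|X|^2.
\end{equation}
Letting $t\to\infty$ in \eqref{below} and \eqref{above}, we find that
\begin{equation}\label{eps}
 \h(Z_{A^{(\eps)}})\ge\h(X),\qquad
 \h(BZ_{A^{(\eps)}})\le\h(BX+BZ_{\eps I})\quad\text{for all }B.
\end{equation}

It remains to let $\eps\to0$. Since $BX$ is tame, the densities of
$BX+BZ_{\eps I}$ are dominated by a single gaussian, and converge almost
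everywhere to the density of $BX$. As $|u\log u|\le u^{1/2}+u^2$, dominated
convergence gives $\h(BX+BZ_{\eps I})\to\h(BX)$. By \eqref{eps}, the matrices
$A^{(\eps)}$ then have bounded diagonal entries as $\eps\to0$, and determinants
bounded away from zero. They therefore have a positive definite limit point
$A$. The vector $Z\coloneqq Z_A$ satisfies $\h(Z)\ge\h(X)$ and
$\h(BZ)\le\h(BX)$ for all $B$, and the case $B=I$ shows that $\h(Z)=\h(X)$.
\end{proof}

\section{Calculating the constants in the continuous case}\label{sec:cts}

We can now prove Theorem \ref{main-cts}. For positive definite $A$, put
\[
 m(A)\coloneqq
 \biggl(\frac{\det A}{\prod_i\det(B_iAB_i^*)^{c_i}}\biggr)^{1/2},
 \qquad M\coloneqq\sup_{A>0}m(A)\in(0,\infty],
\]
so that $\Phi(Z_\Sigma)=\log m(2\pi e\Sigma)$. Theorem \ref{comparison} shows
that $\Phi(X)\le\log M$ for every tame $X$, and so $\BL\le M$ by Lemma
\ref{duality}. Conversely, let $F\coloneqq\prod_if_i^{c_i}\circ B_i$, where
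$f_i$ is the density of $B_iZ_\Sigma$. By \eqref{gibbs} and \eqref{bl},
\begin{equation}\label{test}
 \Phi(Z_\Sigma)=\h(Z_\Sigma)+\E\log F(Z_\Sigma)\le\log\int F\le\log\BL.
\end{equation}
Hence $\BL=M$.

On $\R^n$ one has
$\|\gamma_\Sigma\|_q=q^{-\frac n{2q}}\det(2\pi\Sigma)^{\frac12(\frac1q-1)}$.
Since $(B_i)_*\gamma_\Sigma=\gamma_{B_i\Sigma B_i^*}$, it follows from
\eqref{pi} that
\[
 \frac{\|\gamma_\Sigma\|_p}{\prod_i\|(B_i)_*\gamma_\Sigma\|_{p_i}^{\theta_i}}
 =\kappa\,m(2\pi\Sigma)^{\frac1p-1}.
\]
Every gaussian is a constant multiple of a translate of some $\gamma_\Sigma$,
and neither operation changes this ratio. Taking the supremum in $\Sigma$ gives
$\ABLg=\kappa M^{1/p-1}=\kappa\,\BL^{1/p-1}$. The inequality $\ABLg\le\ABL$ is
trivial, and Lemma \ref{holder} completes the proof of Theorem \ref{main-cts}.
\qed

\begin{remark}
The functions $f_i$ in \eqref{test} are centred gaussians, so the best constant
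in \eqref{bl} for such inputs lies between $M$ and $\BL$. Lieb's theorem thus
comes out of the argument, as does the determinant identity of
\cite[Section 4]{BT}, which says that this gaussian constant equals $M$.
\end{remark}

\section{Calculating the constants in the discrete case}\label{sec:disc}

For a discrete datum and a non-empty finite set $\Omega\subset G$, put
\[
 m(\Omega)\coloneqq\frac{\#\Omega}{\prod_i\#(B_i\Omega)^{c_i}},
 \qquad M\coloneqq\sup_Hm(H),
\]
where $H$ runs over the finite subgroups of $G$. If $X$ is uniform on such a
subgroup $H$, then $\Phi(X)=\log m(H)$.

\begin{proposition}\label{subgroup}
If \eqref{rank} holds, then $\Phi(X_0)\le\log M$ for every tame $X_0$ in $G$.
\end{proposition}

\begin{proof}
The values of $X_0$ generate a finitely generated group $\Gamma$, whose torsion
subgroup $T$ is finite. Let $\Omega\subset\Gamma$ be a finite union of cosets
of $T$ containing these values. Fix $0<\eps<1$ and put
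$\Phi_\eps\coloneqq\Phi-\eps\h$. This is a continuous function on the compact
simplex of probability distributions on $\Omega$. Among its maximizers choose
one of largest entropy, and call it $X$, with law $\mu$. Translating $X_0$, $X$
and $\Omega$ together, we may assume that $\mu(0)>0$, so that $T\subset\Omega$.
Let $V\subset\Gamma$ be the group generated by the support of $\mu$.

We claim that $V$ is finite and that $X$ is uniform on $V$. This gives
$\Phi_\eps(X_0)\le\Phi_\eps(X)\le\Phi(X)\le\log M$, and the proposition follows
on letting $\eps\to0$.

\emph{Step 1: $V$ is finite.} Let $g\in L^2(\mu)$ have mean zero, and replace
$\mu$ by $(1+tg)\mu$ for small $|t|$. The second derivative of $\h(X)$ at $t=0$
is $-\|g\|^2$, where the norm is that of $L^2(\mu)$. The law of $B_iX$ is
perturbed in the same way, with $\E[g\mid B_iX]$ in place of $g$. Maximality
therefore gives
\begin{equation}\label{second}
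 \sum_ic_i\,\bigl\|\E[g\mid B_iX]\bigr\|^2\le(1-\eps)\|g\|^2.
\end{equation}
Let $L\subset L^2(\mu)$ consist of the functions $\lambda-\E\lambda(X)$, where
$\lambda\colon V\to\R$ is a homomorphism. A homomorphism that is constant on
the support of $\mu$ is zero, so $\dim L=\rank V$. Those $\lambda$ that factor
through $B_i\colon V\to B_iV$ form a subspace $L_i$ of $L$, of dimension
$\rank(B_iV)$. The elements of $L_i$ are functions of $B_iX$, so the orthogonal
projection of $g$ onto $L_i$ has norm at most $\|\E[g\mid B_iX]\|$. Summing
\eqref{second} over an orthonormal basis of $L$, we obtain
\[
 \sum_ic_i\rank(B_iV)\le(1-\eps)\rank V.
\]
By \eqref{rank} this forces $\rank V=0$. Thus $V\subset T\subset\Omega$.

\emph{Step 2: $X$ is uniform on $V$.} Let $X'$ be an independent copy of $X$,
and put $S\coloneqq X+X'$. By the chain rule, and because conditioning reduces
entropy,
\[
 2\h(X)=\h(S)+\h(X\mid S),\qquad 2\h(B_iX)\ge\h(B_iS)+\h(B_iX\mid S).
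\]
Consequently
\[
 2\Phi_\eps(X)\le\Phi_\eps(S)+\sum_s\mathbb{P}(S=s)\,\Phi_\eps(X\mid S=s).
\]
Every law on the right is supported in $V\subset\Omega$, so the sum is at most
$\Phi_\eps(X)$, and $S$ is another maximizer. By the choice of $X$ we have
$\h(S)\le\h(X)=\h(S\mid X')$, which means that $S$ is independent of $X'$. In
other words, $X+x$ has the same law for all $x$ in the support of $\mu$. That
support contains $0$ and generates $V$, so $\mu$ is invariant under $V$, as
claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-disc}]
Let $\Omega\subset G$ be finite and non-empty. The function $(B_i)_*1_\Omega$
has sum $\#\Omega$ and support $B_i\Omega$, so H\"older's inequality gives
$\|(B_i)_*1_\Omega\|_{p_i}\le\#\Omega\cdot\#(B_i\Omega)^{1/p_i-1}$. By
\eqref{pi},
\begin{equation}\label{sets}
 \frac{\|1_\Omega\|_p}{\prod_i\|(B_i)_*1_\Omega\|_{p_i}^{\theta_i}}
 \ge m(\Omega)^{\frac1p-1}.
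\end{equation}
If \eqref{rank} holds, then $\BL\le M$ by Lemma \ref{duality} and Proposition
\ref{subgroup}. Combining this with \eqref{sets} and Lemma \ref{holder}, we get
\[
 M^{\frac1p-1}\le\ABLs\le\ABL\le\BL^{\frac1p-1}\le M^{\frac1p-1}.
\]
So all these quantities agree, and we have also recovered Christ's theorem
$\BL=M$.

If \eqref{rank} fails for some $V$, put $r\coloneqq\rank V$ and let $\Omega$
be the box $\{1,\dots,N\}^r$ in a copy of $\Z^r$ inside $V$. The group $B_iV$
is the product of $\Z^{\rank(B_iV)}$ with a finite group, and the points of
$B_i\Omega$ have coordinates $O(N)$ in the first factor. Hence
$\#(B_i\Omega)=O(N^{\rank(B_iV)})$, and $m(\Omega)\to\infty$ as $N\to\infty$.
Then $\ABL=\infty$ by \eqref{sets}, and $\BL=\infty$ by Lemma \ref{holder}.
\end{proof}

\section{Open questions}\label{sec:questions}

\begin{question}[The limiting gaussian]
In the proof of Theorem \ref{comparison} we passed to a limit point of the
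matrices $A^{(\eps)}$. Do they converge as $\eps\to0$, and if so, can the limit
be described without reference to the flow?
\end{question}

\begin{question}[Reverse inequalities]
Is there a flow like \eqref{flow}, independent of the datum, that proves
Barthe's reverse inequality \cite{barthe} or the forward--reverse inequality of
\cite{LCCV}?
\end{question}

\end{document}
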